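\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\step}[2]{\subsubsection*{\underline{Step #1:} #2}}

\begin{document}

\begin{flushleft}
{\Large\bf Jacobi matrices with power asymptotics:\\[1.5mm]
which remainders preserve the density of the spectrum?}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
R.~Pruckner proved that a Jacobi matrix with off-diagonal $\rho_n=n^\beta(x_0+x_1/n+O(n^{-1-\epsilon}))$, $\beta>1$, and a smaller diagonal of the same kind is in the limit circle case, and that its spectrum has convergence exponent $1/\beta$. We show that the remainder can be replaced by $O(\omega_n)$, with $\omega_n$ decreasing to zero, if and only if $\sum_{k<n}\omega_k=o(\log n)$.

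This follows from a dichotomy for the class of all matrices obeying a given bound on the remainder. Either all of them are in the limit circle case and satisfy one Weyl law with error $O(\log r)$, or the spectrum of an arbitrary Jacobi matrix can be added to the Weyl term within the class. For remainders of order $1/n$ we find the constant at which the transition occurs. We also describe the possible eigenvalue distributions when only the leading terms are prescribed. The simply critical case is included.}

\section{Introduction}

Let $J$ be the semi-infinite symmetric tridiagonal matrix with real diagonal $(q_n)_{n\ge0}$ and positive off-diagonal $(\rho_n)_{n\ge0}$. Let $T_J$ be the closure in $\ell^2$ of its action on finitely supported sequences. This operator is either selfadjoint (limit point case, lpc) or has defect index $(1,1)$ (limit circle case, lcc), cf.\ \cite{Akh}. We fix a selfadjoint extension in $\ell^2$, write $n_J^+(r)$ and $n_J^-(r)$ for the dimensions of its spectral subspaces for $(0,r)$ and $(-r,0)$, and put $n_J=n_J^++n_J^-$. In the lcc these numbers are finite, and $\limsup\log n_J(r)/\log r$ is the convergence exponent of the spectrum. By a theorem of M.~Riesz it is at most $1$.

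A theorem of Berezanski\u\i, in the form given by C.~Berg and R.~Szwarc \cite{BS}, treats eventually log-concave $\rho_n$ with $\sum(1+|q_n|)/\sqrt{\rho_n\rho_{n-1}}<\infty$. Then $J$ is in the lcc, and its spectrum has the same convergence exponent as $(\rho_n)$. R.~Pruckner \cite{P} admitted larger diagonals for parameters close to
\[
\rho_n^0=n^{\beta}\Big(x_0+\frac{x_1}n\Big),\qquad q_n^0=n^{\beta-\delta}\Big(y_0+\frac{y_1}n\Big),\qquad x_0>0,\ y_0\ne0 .
\]
We allow $\delta=\infty$, meaning $q_n^0=0$, and always assume one of the following.
\begin{itemize}
\item[(S)] \emph{Small diagonal:} $\beta>1$, and either $\delta>0$, or $\delta=0$ and $|y_0|<2x_0$.
\item[(C)] \emph{Simply critical case:} $\delta=0$, $|y_0|=2x_0$, and $\frac32<\beta<\frac{2x_1}{x_0}-\frac{2y_1}{y_0}$.
\end{itemize}
In case (S), \cite[Theorem~1]{P} allows remainders $O(n^{-1-\epsilon})$ inside the brackets. It states that $J$ is in the lcc and gives positive finite bounds for $\limsup n_J(r)/r^{1/\beta}$. In case (C) the convergence exponent was found in \cite[Theorem~2]{P} for $\beta\ge2$, and by J.~Reiffenstein \cite{R1} for $\beta<2$. Related results on solutions and on the Nevanlinna matrix are in \cite{PRW,R2,ST,Y}. For birth and death processes with polynomial rates, the exact type was computed by I.~Bochkov \cite{Bo}.

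To reach the lcc from the Jacobi parameters, these works use summability or bounded variation. When only the size of the remainder is known, this amounts to a summable majorant. In the opposite direction, an example of Kostyuchenko and Mirzoev, discussed in \cite{Y}, shows that an alternating remainder of order $1/n$ can produce the lpc. Our aim is to locate the boundary and to describe the spectrum on both sides of it.

Put $s=0$ in case (S), $s=\frac12$ in case (C), and $\alpha=\beta-s>1$. For $n\ge n_0$, with $n_0$ large, let
\[
m_n=\sqrt{\rho^0_{n-1}\rho^0_n},\qquad D_n=\sqrt{4m_n^2-(q_n^0)^2}\asymp n^{\alpha}.
\]
The expected counting functions are the semiclassical phase volumes
\[
W^\pm(r)=\frac1\pi\sum_{n\ge n_0}\big|\{t\in(0,\pi):0<\pm(q_n^0+2m_n\cos t)<r\}\big| .
\]
Let $\omega_n>0$ be nonincreasing with limit $0$, and put $\Omega_n=\sum_{1\le k<n}\omega_k$. For $A\ge0$ and $B>0$, let $\cJ=\cJ(A,B,\omega)$ be the class of Jacobi matrices with
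\begin{equation}\label{class}
|\rho_n-\rho_n^0|\le A\,\omega_nD_n,\qquad |q_n-q_n^0|\le B\,\omega_nD_n\qquad\text{for all large }n.
\end{equation}

\begin{theorem}\label{T1}
Exactly one of the following statements holds.
\begin{enumerate}[$(i)$]
\item $\cJ$ is \emph{stable}: every $J\in\cJ$ is in the lcc, and
\[
n_J^\pm(r)=W^\pm(r)+O(\log r).
\]
\item $\cJ$ is \emph{universal}: for every Jacobi matrix $K$ there is $J\in\cJ$ which is in the lcc if and only if $K$ is, and which satisfies, for some $C$ and all large $r$,
\begin{equation}\label{univ}
n_K^\pm(r-1)-C\log r\le n_J^\pm(r)-W^\pm(r)\le n_K^\pm(r+1)+C\log r .
\end{equation}
\end{enumerate}
\end{theorem}

Thus a single limit point matrix in the class already forces universality. The second theorem tells the two cases apart. Let $\theta=\lim\arccos(-q_n^0/(2m_n))$.

\begin{theorem}\label{T2}
\begin{enumerate}[$(a)$]
\item $\cJ$ is stable for all $A,B$ if and only if $\Omega_n=o(\log n)$. It is stable for some $A,B$ if and only if $\Omega_n=O(\log n)$.
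\item In each of the situations below, $\cJ$ is stable if and only if
\begin{equation}\label{test}
\sum_n n^{-\alpha}e^{\kappa\Omega_n}<\infty .
\end{equation}
\begin{enumerate}[1.]
\item Case {\rm(C)} holds, or $0<\delta<1$, or $\theta/\pi$ is irrational and not a Liouville number. Here $\kappa=\frac4\pi(2A+B)$.
\item $\delta>1$. Here $\kappa=2\sqrt{4A^2+B^2}$.
\item Case {\rm(S)} holds, $\delta\in\{0,1\}$, $\theta/\pi$ is rational, and $\omega_n=1/n$. Here $\kappa$ is twice the top Lyapunov exponent of the polytope of matrices \eqref{poly}.
\end{enumerate}
\item If $\theta/\pi$ is a Liouville number and $\omega_n=1/n$, then $\cJ$ is stable for $\frac4\pi(2A+B)<\beta-1$ and universal for $\frac4\pi(2A+B)>\beta-1$.
\end{enumerate}
\end{theorem}

The third theorem is a converse to universality: adding the spectrum of another Jacobi matrix is the only way in which the Weyl law can fail.

\begin{theorem}\label{T3}
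\begin{enumerate}[$(a)$]
\item Let $\Omega_n=O(\log n)$ and $J\in\cJ$. Then \eqref{univ} holds for some Jacobi matrix $K$ which is in the lcc if and only if $J$ is.
\item Let $|\rho_n-\rho_n^0|+|q_n-q_n^0|=o(n^{\beta-2s})$. Then there is a Jacobi matrix $K$, in the lcc if and only if $J$ is, such that for each $\varepsilon\in(0,1)$ and all large $r$
\[
(1-\varepsilon)W^\pm(r)+n_K^\pm((1-\varepsilon)r)\le n_J^\pm(r)\le(1+\varepsilon)W^\pm(r)+n_K^\pm((1+\varepsilon)r).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
In case (S), with $y=\lim q_n^0/n^\beta$, we have
\begin{equation}\label{c0}
W^+(r)+W^-(r)\sim c_0r^{1/\beta},\qquad c_0=\frac1\pi\int_0^\pi\frac{dt}{|y+2x_0\cos t|^{1/\beta}} .
\end{equation}
So \cite[Theorem~1]{P} is extended as follows.
\begin{itemize}
\item Remainders $o(1/n)$ suffice for the lcc and for $n_J(r)\sim c_0r^{1/\beta}$.
\item With remainders $O(1/n)$, the spectrum need not be discrete. Even within the lcc, every convergence exponent in $[1/\beta,1]$ occurs. To see this, take $K$ with zero diagonal and off-diagonal $(n+1)^\gamma$, $1<\gamma\le\beta$, or $(n+1)\log^2(n+2)$, cf.\ \cite{BS}.
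\item If merely $\rho_n/n^\beta\to x_0$ and $q_n/n^\beta\to y$, then $\liminf n_J(r)/r^{1/\beta}\ge c_0$, and this constant is optimal.
\end{itemize}
In case (C), remainders $o(n^{-3/2})$ are admissible and $O(n^{-3/2})$ are not. There $W^++W^-$ is comparable to $r^{1/(2\beta-2)}$, $r^{1/2}\log r$ or $r^{1/\beta}$ according as $\beta<2$, $\beta=2$ or $\beta>2$. These exponents agree with \cite{P,R1}.
\end{remark}

\begin{remark}
The error $O(\log r)$ cannot be improved, see Remark~\ref{R3}. We do not treat the doubly critical case $\beta=\frac{2x_1}{x_0}-\frac{2y_1}{y_0}$ of \cite[Theorem~2]{P}, and we do not decide the case of equality in Theorem~\ref{T2}$(c)$.
\end{remark}

We count eigenvalues by the rotation of the Hamburger Hamiltonian of $J$, cf.\ \cite{Kac}, in the manner of renormalised oscillation theory \cite{GST}. Indices up to a power of $r$ give $W^\pm(r)$. For larger indices we regard the remainder as a control in a linear system in the plane. If the fastest growing solution of this system is square summable after weighting, those indices contribute $O(\log r)$. Otherwise we switch this solution on and off to imitate the Hamiltonian of $K$, one interval at a time.

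Extremal trajectories of this kind go back to N.~Barabanov \cite{Ba}. The use of sign-type perturbations, the mean value $2/\pi$ and the special role of rational $\theta/\pi$ are known from the theory of embedded eigenvalues \cite{AE,Rem,Liu,CLL}. Measuring pieces of a Hamiltonian by the determinant of their integral, as we do for Theorem~\ref{T3}, is an idea from \cite{LRW}.

\section{Proof of Theorem 1}

Changing finitely many entries preserves the lcc and changes $n_J^\pm$ by $O(1)$. We may therefore take $n_0$ as large as convenient and assume \eqref{class} for all $n\ge n_0$. We identify $\R^2$ with $\mathbb C$, so that $\langle x,y\rangle=\operatorname{Re}(\bar xy)$ and $\det(x,y)=\operatorname{Im}(\bar xy)$. The letters $c,C,\mu$ denote positive constants which may change from line to line.

\step{1}{Eigenvalues and rotation}

A \emph{frame} of a Jacobi matrix is an $\R^2$-valued solution $(\xi_n)_{n\ge0}$ of
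\begin{equation}\label{rec}
\rho_nu_{n+1}+q_nu_n+\rho_{n-1}u_{n-1}=0,\qquad n\ge1,
\end{equation}
with $\rho_n\det(\xi_n,\xi_{n+1})=1$. It is unique up to $SL_2(\R)$, and the lcc is equivalent to $\sum|\xi_n|^2<\infty$, cf.\ \cite{Akh}. Conversely, any sequence whose consecutive terms are linearly independent is a frame after suitable sign changes. Indeed, with $\rho_n=1/\det(\xi_n,\xi_{n+1})>0$, the vector $\rho_n\xi_{n+1}+\rho_{n-1}\xi_{n-1}$ is parallel to $\xi_n$.

The shear $X\mapsto X+r\langle\xi_n,X\rangle i\xi_n$ acts on $\varphi=\arg X$ as the time-one map of
\begin{equation}\label{ode}
\varphi'=r\langle\xi_n,e^{i\varphi}\rangle^2 .
\end{equation}
For a finite interval $I$ of integers and $r\in\R$, let $F_I^r:\R\to\R$ be the result of applying these maps for $n\in I$ in increasing order. It is increasing and commutes with translation by $\pi$. It is nondecreasing in $r$, and strictly increasing if $|I|\ge2$, because no $X\ne0$ is orthogonal to two consecutive $\xi_n$.

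Put $\nu_I(r)=|F_I^r(0)|/\pi$, and take the increasing limit for infinite $I$. The function $F_I^r(\varphi)-\varphi$ oscillates by less than $\pi$. A change of frame conjugates $F^r_I$ by an increasing map commuting with translation by $\pi$. Hence $\nu_I$ is additive over two adjacent intervals up to an error $1$, and it changes by at most $2$ with the frame. Also,
\begin{equation}\label{triv}
\nu_I(r)\le|I|,\qquad \nu_I(r)\le|r|\sum_{n\in I}|\xi_n|^2 .
\end{equation}

\begin{lemma}\label{Lrot}
Let $J$ be any Jacobi matrix, $J_N$ its section with indices in $[0,N)$, and $r>0$. Up to an absolute constant, $\nu_{[0,N)}(\pm r)$ equals the number of eigenvalues of $J_N$ between $0$ and $\pm r$, and $\nu_{[0,\infty)}(\pm r)$ equals $n_J^\pm(r)$.
\end{lemma}

\begin{proof}
Let $Ju=\lambda u$ with $u_0=1$. Define $X_n$ by $u_n=\langle\xi_n,X_n\rangle$ and $u_{n+1}=\langle\xi_{n+1},X_n\rangle$, and let $X_{-1}$ be the value of $X_0$ at $\lambda=0$. The recurrence gives $X_n=X_{n-1}+\lambda\langle\xi_n,X_{n-1}\rangle i\xi_n$. Now $\lambda$ is an eigenvalue of $J_N$ exactly when $X_{N-1}\perp\xi_N$. Monotonicity in $\lambda$ yields the first claim.

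For selfadjoint $T$, the dimension of the spectral subspace between $0$ and $\pm r$ is the supremum of the dimensions of subspaces on which $\|(T\mp\frac r2)u\|<\frac r2\|u\|$ for $u\neq0$. The matrices $J$ and $J_N$ agree on sequences supported in $[0,N-1)$, which have codimension one for $J_N$. Finitely supported sequences are a core for $T_J$, whose domain has codimension at most one in that of the extension. The second claim follows as $N\to\infty$.
\end{proof}

\step{2}{Finite sections}

Let $H(c)$ denote the matrix on a finite interval with off-diagonal $1$ and diagonal $-2c_n$.

\begin{lemma}\label{Lpr}
For any $\vartheta_n\in(0,\pi)$, the number $Z$ of positive eigenvalues of $H(c)$ satisfies, with an absolute constant $C$,
\[
\Big|\pi Z-\sum\vartheta_n\Big|\le C+2\sum\frac{|c_n-\cos\vartheta_n|}{\sin\vartheta_n}+\sum\Big|\log\frac{\tan(\vartheta_{n+1}/2)}{\tan(\vartheta_n/2)}\Big| .
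\]
\end{lemma}

\begin{proof}
By Sturm's theorem, $Z$ counts the sign changes of the solution of $u_{n+1}+u_{n-1}=2c_nu_n$ that vanishes just to the left of the interval. Put $z_n=u_n-e^{-i\vartheta_n}u_{n-1}$. We pass from $z_n$ to $z_{n+1}$ by three continuous moves. First rotate by $\vartheta_n$. Then add $2(c_n-\cos\vartheta_n)u_n$, which gives $u_{n+1}-e^{-i\vartheta}u_n$ with $\vartheta=\vartheta_n$. Finally move $\vartheta$ to $\vartheta_{n+1}$.

The rotation changes the imaginary part from $u_{n-1}\sin\vartheta_n$ to $u_n\sin\vartheta_n$. During the other moves it equals $u_n\sin\vartheta$. So the total increment of the argument is $\pi Z+O(1)$. Since $|z|\ge|u_n|\sin\vartheta$, the last two moves change the argument by at most $2|c_n-\cos\vartheta_n|/\sin\vartheta_n$ and $|\int_{\vartheta_n}^{\vartheta_{n+1}}d\vartheta/\sin\vartheta|$.
\end{proof}

Put $E_n^\pm=2m_n\pm q_n^0$, so that $E_n^+E_n^-=D_n^2$. Each of these two sequences is given by a function $E(t)\sim ct^\gamma$ with $tE'/E\to\gamma\in\{\beta,\beta-2s\}$. In case (C) this uses
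\[
2m_n-|q_n^0|\sim x_0\Big(\frac{2x_1}{x_0}-\frac{2y_1}{y_0}-\beta\Big)n^{\beta-1}.
\]
Hence both sequences increase, and
\begin{equation}\label{E}
1-E_k^\pm/E_n^\pm\ge c\,(n-k)/n\quad(n_0\le k\le n),\qquad D_n\le Cn^sE_n^\pm .
\end{equation}
For $\lambda\ge0$ let $c_n=(\lambda-q_n^0)/(2m_n)$ and $\theta_n(\lambda)=\arccos\min(c_n,1)$. The $n$-th term of $\pi W^+(r)$ is
\begin{equation}\label{term}
\theta_n(0)-\theta_n(r)=\int_0^{\min(r,E_n^+)}\frac{d\lambda}{\sqrt{(E_n^+-\lambda)(E_n^-+\lambda)}}\le\frac{2r}{D_n}.
\end{equation}
For $W^-$, exchange $E^+$ and $E^-$. In case (S), the substitution $n=xr^{1/\beta}$ and dominated convergence give \eqref{c0}. In case (C), the $n$-th term of $W^++W^-$ is comparable to $\min\{1,(rn^{-\beta})^{1/2},rn^{-\alpha}\}$, which gives the rates in Remark~\ref{R1}. In both cases the terms with $\min E_n^\pm\ge r$ are at least $cr/D_n$, so
\begin{equation}\label{Wlow}
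W^\pm(r)\ge cr^{\tau}\quad\text{for large }r,\qquad \tau=\frac{1-s}{\beta-2s}<1 .
\end{equation}

\begin{lemma}\label{Lsec}
For $J\in\cJ$, $r>0$ and $N\ge2$,
\[
|\nu_{[0,N)}(\pm r)-W^\pm(r)|\le C(\Omega_N+\log N+rN^{1-\alpha}).
\]
\end{lemma}

\begin{proof}
Reversing the sign of the diagonal gives a matrix unitarily equivalent to $-J$, so we treat the upper sign. Let $R=\Omega_N+\log N$. By Lemma~\ref{Lrot} and \eqref{term}, it suffices to show that $J_N$ has
\[
\frac1\pi\sum_{n_0\le n<N}\theta_n(\lambda)+O(R)
\]
eigenvalues above $\lambda$, uniformly in $\lambda\ge0$.

Put $w_n=\omega_{n-1}+1/n<1$. Then $\sum_{n<N}w_n\le CR$, and $nw_n\le CR$ for $n<N$. Let $n_*$ be the largest $n\geq n_0$ with $E_n^+\le\lambda$, or $n_0$ if there is none. At a cost $O(1)$ we may count separately on $I_1=[n_0,\min(n_*,N))$ and $I_2=[n_*+2,N)$.

Multiply $J-\lambda$ on both sides by $\operatorname{diag}(m_n^{-1/2})$. Since
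\begin{equation}\label{rm}
\rho_n^0/\sqrt{m_nm_{n+1}}=1+O(n^{-2}),
\end{equation}
the result lies, as a quadratic form, between $H(c+\varepsilon)$ and $H(c-\varepsilon)$, where $\varepsilon_n=Cw_nn^{-s}$.

On $I_2$, apply Lemma~\ref{Lpr} to both matrices with $\vartheta_n=\theta_n(\lambda)$. By \eqref{E},
\[
\sin\vartheta_n=\frac{\sqrt{(E_n^+-\lambda)(E_n^-+\lambda)}}{2m_n}\ge cn^{-s}\sqrt{\frac{n-n_*-1}n}.
\]
Splitting at $2n_*$, we get $\sum\varepsilon_n/\sin\vartheta_n\le C(n_*w_{n_*}+\sum w_n)\le CR$ if $I_2$ is not empty. Further, $\tan^2(\vartheta_n/2)=(E_n^+-\lambda)/(E_n^-+\lambda)$. Numerator and denominator increase and lie between $c/N$ and $CN^\beta$. So the last sum in Lemma~\ref{Lpr} is $O(\log N)$.

On $I_1$ we have $\theta_n(\lambda)=0$, and only an upper bound is needed. Apply Lemma~\ref{Lpr} with $\vartheta_n=w_n$ to $H(\min(1,c-\varepsilon))\ge H(c-\varepsilon)$. This gives the bound $CR+C\sum'n^{-s}$, where $\sum'$ runs over those $n\in I_1$ with $c_n-1<\varepsilon_n$. Such $n$ satisfy $\lambda-E_n^+\le Cw_nD_n$, hence by \eqref{E}
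\[
(n_*-n)/n_*\le Cw_nn^s .
\]
If $n\le n_*/2$, this gives $n^{-s}\le Cw_n$. If $n_1$ is the smallest such index above $n_*/2$, the remaining terms sum to at most $(n_*-n_1)n_1^{-s}\le Cn_1w_{n_1}$. Thus $\sum'n^{-s}\le CR$.
\end{proof}

\step{3}{The remainder as a control}

Write $\theta_n=\theta_n(0)=\Theta(n)$. In case (S) we have $\cos\Theta(t)=t^{-\delta}h(1/t)$, and in case (C) we have $\sin\Theta(t)=t^{-1/2}h(1/t)$. In both cases $h$ is analytic at $0$ and $h(0)\ne0$. Hence $\theta_n$ is eventually monotone, $\theta_n=\theta+O(n^{-\mu})$, $\sin\theta_n\asymp n^{-s}$, and $\Theta^{(j)}(t)=O(t^{-j}\sin\Theta(t))$ for $j=1,2$. Choose $\phi_n$ with $\phi_{n+1}-\phi_n=\frac12(\theta_n+\theta_{n+1})$. Let $J^0$ be a Jacobi matrix with parameters $\rho^0_n,q^0_n$ for $n\ge n_0-1$.

\begin{lemma}\label{Lmod}
$J^0$ has a frame $\eta_n=(2/D_n)^{1/2}e^{i\phi_n}(1+O(n^{-1/2}))$.
\end{lemma}

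\begin{proof}
Let $g_n=(2/D_n)^{1/2}e^{i\phi_n}$. From $D_n=2m_n\sin\theta_n$, \eqref{rm} and Taylor's formula,
\[
\frac{\rho_n^0g_{n+1}}{m_ng_n}=e^{i\theta_n}-\frac{\Theta'(n)}{2\sin\theta_n}+O(n^{-2}),\qquad
\frac{\rho_{n-1}^0g_{n-1}}{m_ng_n}=e^{-i\theta_n}+\frac{\Theta'(n)}{2\sin\theta_n}+O(n^{-2}).
\]
Hence $g_n(J^0g)_n=O(n^{-3/2})$ and $\rho_n^0\det(g_n,g_{n+1})=1+O(1/n)$.

For a real solution $u$ of \eqref{rec} for $J^0$, put $v_n=i\rho_n^0(g_nu_{n+1}-g_{n+1}u_n)$. Then
\[
\langle g_n,v_n\rangle=(1+O(1/n))u_n,\qquad v_n-v_{n-1}=-iu_n(J^0g)_n=O(n^{-3/2}|v_n|).
\]
So $v_n=v_\infty+O(n^{-1/2})$, and $u\mapsto v_\infty$ is a real-linear bijection onto $\mathbb C$. Take $u,\tilde u$ with limits $1,i$, and let $\eta=u+i\tilde u$. It has the stated asymptotics. Its constant Wronskian equals $1$, because $\det(v_n,\tilde v_n)=(1+O(1/n))\rho_n^0\det(\eta_n,\eta_{n+1})$.
\end{proof}

Write $\rho_n=\rho_n^0+a_n\omega_nD_n$ and $q_n=q_n^0+b_n\omega_nD_n$. We call any sequence $(a_n,b_n)_{n\ge n_0}$ with $|a_n|\le A$, $|b_n|\le B$ a \emph{control}. For a real solution $u$ of \eqref{rec}, define $Y_n\in\R^2$ by
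\[
\langle\eta_n,Y_n\rangle=u_n,\qquad \rho_{n-1}^0\langle\eta_{n-1},Y_n\rangle=\rho_{n-1}u_{n-1}.
\]
Then $Y_{n+1}=T_nY_n$, where
\begin{gather*}
T_n=\exp\big(-\log(\rho_n/\rho_n^0)S_n\big)\big(I-(q_n-q_n^0)P_n\big),\\
P_nY=\langle\eta_n,Y\rangle i\eta_n,\qquad S_nY=i\rho_n^0\big(\langle\eta_{n+1},Y\rangle\eta_n+\langle\eta_n,Y\rangle\eta_{n+1}\big).
\end{gather*}
Indeed, the right factor produces a vector whose inner products with $\eta_n$ and $\eta_{n+1}$ are $u_n$ and $\rho_nu_{n+1}/\rho_n^0$, and $S_n$ multiplies these inner products by $-1$ and $1$.

We have $\det T_n=1$, and $T_n=I$ if $a_n=b_n=0$. Lemma~\ref{Lmod} gives, uniformly in the control,
\begin{equation}\label{Tn}
T_nY=Y-i\omega_n\big[(b_n+2a_n\cos\theta)Y+(b_n+2a_ne^{i\theta})e^{2i\phi_n}\bar Y\big]+O(\omega_n^2+\omega_nn^{-\mu})|Y| .
\end{equation}
Put $M_{k,n}=T_{k-1}\cdots T_n$. For each fixed $n\ge n_0$, the sequence
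\begin{equation}\label{frame}
\xi_k=M_{k,n}^T\eta_k,\quad k\ge n,\qquad\text{with}\qquad\|M_{k,n}\|\le e^{C(\Omega_k-\Omega_n)},
\end{equation}
is the restriction of a frame of $J$. Define
\[
G_{k,n}=\max_{\text{controls}}\|M_{k,n}\|,\qquad G_k=G_{k,n_0}.
\]
These numbers are nondecreasing in $k$, since a control can be continued by zero.

\step{4}{Growth of solutions}

In Steps 4--6 we assume $\Omega_n=O(\log n)$. Then $\omega_n=O(n^{-1}\log n)$, and the error in \eqref{Tn} is $O(n^{-1-\mu})$. With $\chi_n=2(\phi_n-\arg Y_n)$ we get
\begin{equation}\label{logY}
\log\frac{Y_{n+1}}{Y_n}=-i\omega_n\big[b_n+2a_n\cos\theta+(b_n+2a_ne^{i\theta})e^{i\chi_n}\big]+O(n^{-1-\mu}).
\end{equation}

We use the Kusmin--Landau inequality \cite{Mo}. Suppose that, on an interval of integers, the numbers $k(\phi_{j+1}-\phi_j)/\pi$ are monotone and lie in $[l+\Delta,l+1-\Delta]$ for one integer $l$. Then $|\sum e^{2ik\phi_j}|\le C/\Delta$ on that interval. In particular,
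\begin{equation}\label{KL}
\sum_{n_1\le j<n}e^{2i\phi_j}=O(n^{1/2}).
\end{equation}
For fixed $\mu\in(0,1)$, all $k\ge1$ and all controls we also have the implication
\begin{equation}\label{abel}
\sup_n n^{\mu-1}\Big|\sum_{n_1\le j<n}e^{2ik\phi_j}\Big|\le C\quad\Longrightarrow\quad
\sup_n\Big|\sum_{n_1\le j<n}\omega_je^{ik\chi_j}\Big|\le C'kn_1^{-\mu/2}.
\end{equation}
This is summation by parts, since consecutive terms of $\omega_je^{-2ik\arg Y_j}$ differ by at most $\omega_j-\omega_{j+1}+Ck\omega_j^2$.

For the rest of this step assume also $\Omega_n\to\infty$. Until the end of the proof we normalise $B=1$ by absorbing $B$ into $\omega$. Let $n'$ denote the least integer with $\Omega_{n'}-\Omega_n\ge2$.

\begin{lemma}\label{Lsteer}
For large $n$ and any lines $\ell_1,\ell_2$ through $0$, there is a control on $[n,n')$ with $M_{n',n}\ell_1=\ell_2$ and $\|M_{n',n}^{\pm1}\|=1+o(1)$, uniformly as $n\to\infty$.
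\end{lemma}

\begin{proof}
Take $a_k=0$ and $b_k=t\in[-1,1]$. By \eqref{logY}--\eqref{abel}, $\log(Y_{n'}/Y_n)=-2it+o(1)$, uniformly in $t$ and $Y_n\neq0$. As $t$ varies, $\arg Y_{n'}$ moves continuously through an interval of length greater than $\pi$.
\end{proof}

We call this operation \emph{steering}, and take $n_0$ so large that it is available for all $n\ge n_0$.

\begin{lemma}\label{Lext}
There is an absolute constant $c_1>0$ such that
\begin{equation}\label{G}
G_N/G_n\asymp G_{N,n}\ge c\,e^{c_1(\Omega_N-\Omega_n)},\qquad N\ge n\ge n_0 .
\end{equation}
Moreover, there is a control, called \emph{extremal}, with solutions $Y^\pm$ satisfying
\[
\det(Y_n^+,Y_n^-)=1,\qquad |Y_n^\pm|\asymp G_n^{\pm1}.
\]
If $\sum G_n^2/D_n=\infty$, then $u^+\notin\ell^2$ and $u^-\in\ell^2$, where $u_n^\pm=\langle\eta_n,Y_n^\pm\rangle$.
\end{lemma}

\begin{proof}
Clearly $G_N\le G_{N,n}G_n$. The reverse estimate is trivial for $N\le n'$. For $N>n'$, use maximising controls on $[n_0,n)$ and $[n',N)$. In between, steer the image of the most expanded direction of the first product to the most expanded direction of the second. This gives $G_N\ge cG_{N,n'}G_n\ge cG_{N,n}G_n$.

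Next, consider a distant interval with $h\le\sum\omega_k\le2h$, where $h$ is a small absolute constant. Take $a_k=0$. One of the choices $b_k=\operatorname{sgn}\cos2\phi_k$ and $b_k=\operatorname{sgn}\sin2\phi_k$ makes $z=\sum\omega_kb_ke^{2i\phi_k}$ satisfy $|z|\ge h/2$. By \eqref{Tn}, the product over the interval is
\[
Y\mapsto\Big(1-i\sum\omega_kb_k\Big)Y-iz\bar Y
\]
up to $O(h^2)+o(1)$. So its norm is at least $1+h/3$. Alternating such intervals with steering, we gain a factor $1+h/4$ while $\Omega$ increases by at most $3$. This proves \eqref{G}.

For each $N$ choose a control and a solution with $|Y_{n_0}|=1$ and $|Y_N|=G_N$. Then $G_n\ge|Y_n|\ge G_N/G_{N,n}\ge cG_n$ for $n\le N$. A pointwise convergent subsequence yields the extremal control and $Y^+=:Y$. Since $\det T_n=1$ and $T_n=I+O(\omega_n)$,
\[
T_n\frac{iY_n}{|Y_n|^2}=\frac{iY_{n+1}}{|Y_{n+1}|^2}+t_nY_{n+1},\qquad t_n=O(\omega_nG_n^{-2}),\quad t_n\in\R .
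\]
By \eqref{G}, $\sum_{k\ge n}|t_k|=O(G_n^{-2})$. So $Y_n^-=iY_n/|Y_n|^2-Y_n\sum_{k\ge n}t_k$ is the required second solution, and $u^-\in\ell^2$.

Finally, on $[j^4,(j+1)^4)$ both $Y_n^+$ and $D_n$ are constant up to a factor $1+o(1)$. By \eqref{KL}, the mean of $e^{2i\phi_n}$ over this interval tends to $0$. Thus the sums of $(u_n^+)^2$ and of $|Y_n^+|^2/D_n$ over the interval are asymptotically equal.
\end{proof}

\step{5}{If $\sum G_n^2/D_n<\infty$, the class is stable}

By \eqref{frame}, every $J\in\cJ$ is in the lcc. For large $r$ put
\[
N=\lceil r^p\rceil,\qquad p=\frac3{\alpha-1}.
\]
Then $r\sum_{n\ge N}1/D_n\to0$, and Lemmas~\ref{Lrot} and~\ref{Lsec} give
\begin{equation}\label{tail}
n_J^\pm(r)=W^\pm(r)+\nu_{[N,\infty)}(\pm r)+O(\log r).
\end{equation}
If $I\subseteq[N,\infty)$ is an interval on which $\sum_I\omega_n$ is bounded by a fixed constant, or on which the control vanishes, then \eqref{triv} and \eqref{frame} give
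\begin{equation}\label{elem}
\nu_I(\pm r)=O(1).
\end{equation}
Neither \eqref{tail} nor \eqref{elem} uses convergence of the series.

This settles the case of bounded $\Omega_n$. Otherwise let $N_1\ge N$ be minimal with $G_{N_1}^2\ge r$. By \eqref{G}, $\Omega_{N_1}=O(\log r)$. So $[N,N_1)$ splits into $O(\log r)$ intervals satisfying \eqref{elem}. For the frame \eqref{frame} with $n=N_1$ we have
\begin{equation}\label{far}
r\sum_{k\ge N_1}|\xi_k|^2\le\frac{Cr}{G_{N_1}^2}\sum_k\frac{G_k^2}{D_k}\le C .
\end{equation}
Hence $\nu_{[N,\infty)}(\pm r)=O(\log r)$, as required.

\step{6}{If $\sum G_n^2/D_n=\infty$, the class is universal}

Here $\Omega_n\to\infty$, by \eqref{frame}. We first show that \eqref{elem} also holds if the control is extremal on $I$.

Use the frame $(u_n^+,u_n^-)$ and start the shears at $X=(1,0)$. During the $n$-th shear consider $\tilde X=(G_nX_1,X_2/G_n)$. This vector undergoes the shear belonging to $(u_n^+/G_n,G_nu_n^-)$, so its argument changes by at most $Cr/D_n$. Replacing $G_n$ by $G_{n+1}\ge G_n$ does not increase $|\arg\tilde X|$ as long as $X_1>0$. Therefore $|\arg\tilde X|\le Cr\sum_{n\ge N}1/D_n<\pi/2$ throughout. Thus $X_1$ stays positive, which proves \eqref{elem}.

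Call $I$ \emph{elementary} if $\sum_I\omega_n\le3$, or if the control on $I$ is zero or extremal. Then \eqref{elem} holds uniformly for elementary $I\subseteq[N,\infty)$.

\paragraph{Construction.}
Let $(\zeta_j)_{j\ge0}$ be a frame of $K$, and let $\varepsilon_j\in(0,2^{-j})$ be given. We construct a control and integers $n_0\le k_0<k_1<\dots$ with $k_j\ge e^j$. Each $I_j=[k_j,k_{j+1})$ will consist of at most four elementary intervals, and the frame $\xi_n=M_{n,n_0}^T\eta_n$ will satisfy
\begin{equation}\label{gram}
\Big\|\sum_{n\in I_j}\xi_n\xi_n^T-\zeta_j\zeta_j^T\Big\|<\varepsilon_j .
\end{equation}

At the beginning of stage $j$ we have a control which vanishes from some index on, and \eqref{gram} for $j-1$ holds for every sufficiently large $k_j$. For $j=0$ this is the zero control. Let $M$ be the eventual value of $M_{n,n_0}$, and let $v=\zeta_j/|\zeta_j|$.

Choose $k_j=n$ large. On $[n,n')$ steer the line through $M(iv)$ to the line through $Y^-_{n'}$. For a real parameter $t\ge n'$, continue with the extremal control on $[n',\lfloor t\rfloor)$, with $t-\lfloor t\rfloor$ times that control at $\lfloor t\rfloor$, and with zero afterwards. Since $|Y_k^-|\le C|Y_{n'}^-|$ for $k\ge n'$,
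\[
\sum_{k\ge n}\langle\xi_k,iv\rangle^2\le C\|M\|^2n^{1-\alpha}\qquad\text{for all }t.
\]

The function $f(t)=\sum_{k\ge n}\langle\xi_k,v\rangle^2$ is finite and continuous, and $f(n')$ obeys the same bound. The vector $M_{n',n_0}v$ has a nonzero component along $Y_{n'}^+$ in the basis $Y^\pm_{n'}$. So $f(t)\to\infty$ by Lemma~\ref{Lext}. For large $n$ we can therefore choose $t$ with $f(t)=|\zeta_j|^2$. By the Cauchy--Schwarz inequality the mixed sum is small as well. Hence, if $n$ was large enough, \eqref{gram} holds for all sufficiently large $k_{j+1}$. This completes stage $j$.

By \eqref{gram}, the resulting $J\in\cJ$ is in the lcc if and only if $K$ is.

\paragraph{Choice of $\varepsilon_j$.}
We mark the quantities of Step 1 that belong to $K$ by a hat. Replacing $\xi_n$ by $\langle\xi_n,v\rangle v$ on $I_j$ changes the right side of \eqref{ode} by terms of total size $O(\sqrt{\varepsilon_j})$, for fixed $\zeta_j$ and bounded $r$. The sum of the Lipschitz constants stays bounded. By Gronwall's inequality, $F^r_{I_j}\to\hat F^r_{\{j\}}$ as $\varepsilon_j\to0$. The convergence is uniform in $\varphi$, in bounded $r$, and in all sequences satisfying \eqref{gram}.

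By strict monotonicity in $r$ and compactness, we can therefore fix the $\varepsilon_j$ in advance so that
\begin{equation}\label{sand}
\hat F^{r-1}_{\{2l,2l+1\}}\le F^r_{I_{2l}\cup I_{2l+1}}\le\hat F^{r+1}_{\{2l,2l+1\}}\qquad\text{for }|r|\le e^l,\ l\ge0 .
\end{equation}

\paragraph{Counting.}
For large $r$ let $l=\lceil(p+1)\log r\rceil$. Then $k_{2l}>N$, and $[N,k_{2l})$ consists of $O(\log r)$ elementary intervals. It thus contributes $O(\log r)$ to \eqref{tail}. Composing \eqref{sand} from $l$ onwards gives
\[
\hat\nu_{[2l,\infty)}(\pm(r-1))\le\nu_{[k_{2l},\infty)}(\pm r)\le\hat\nu_{[2l,\infty)}(\pm(r+1)).
\]
Since $\hat\nu_{[0,2l)}\le2l$, Lemma~\ref{Lrot} for $K$ yields \eqref{univ}.

\step{7}{Conclusion}

It remains to consider unbounded $\Omega_n/\log n$. Let $L=\alpha/c_1$ and $N_0=1$. Choose $N_1\ge2$ and $N_{j+1}\ge N_j^2$ such that
\[
\Lambda_j:=\frac{\Omega_{N_j}}{\log N_j}=\max_{2\le n\le N_j}\frac{\Omega_n}{\log n}\ge L,\qquad j\ge1 .
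\]
Put $\tilde\omega_n=L\omega_n/\Lambda_j$ for $N_{j-1}\le n<N_j$. This sequence is nonincreasing and at most $\omega_n$. Its partial sums satisfy $\tilde\Omega_n\le3L\log n$ and $\tilde\Omega_{N_j}\ge L\log N_j$. By \eqref{G}, the terms $G_n^2/D_n$ belonging to $\tilde\omega$ are unbounded. By Step 6, $\cJ$ contains a universal class, and so it is universal.

The two alternatives exclude each other, as one sees by taking $K$ in the lpc. We have proved the theorem, together with the criterion
\begin{equation}\label{crit}
\cJ\text{ is stable}\quad\Longleftrightarrow\quad\Omega_n=O(\log n)\ \text{ and }\ \sum n^{-\alpha}G_n^2<\infty .
\end{equation}
\qed

\begin{remark}\label{R3}
Let $\cJ$ be stable, in case (S) with $\omega_n=1/n$. Then no choice of main term makes the error $o(\log r)$ throughout the class.

Take $N_{j+1}\ge e^{N_j}$. Let $J'$ and $J''$ have $a_n=0$, with $b_n=B$ and $b_n=-B$ respectively on the intervals $[\sqrt{N_j},N_j)$, and $b_n=0$ elsewhere. Let $r_j=CN_j^\beta$ exceed the norms of both sections of size $N_j$. Use \eqref{rm} and Lemma~\ref{Lpr} with
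\[
\vartheta_n=\arccos\frac{-q_n}{2m_n}=\theta_n+\frac{b_n}n+O(n^{-2}).
\]
It follows that the numbers of positive eigenvalues of these sections differ by $\frac B\pi\log N_j+O(j)$. On $[N_j,\sqrt{N_{j+1}})$ the controls agree, and the later indices contribute $O(1)$ as in \eqref{far}. Hence $n^+_{J'}(r_j)-n^+_{J''}(r_j)\ge c\log r_j$ for large $j$.
\end{remark}

\section{Proof of Theorem 2}

Both stability and \eqref{test} imply $\Omega_n=O(\log n)$, and both hold when $\Omega_n$ is bounded. So we assume $\Omega_n=O(\log n)$ and $\Omega_n\to\infty$. By \eqref{crit}, it remains to estimate $G_n$. We now allow any $B>0$.

\step{1}{General bounds}

Taking real parts in \eqref{logY} gives
\begin{equation}\label{mod}
\log|Y_{n+1}|^2-\log|Y_n|^2=2\omega_n\big[b_n\sin\chi_n+2a_n\sin(\chi_n+\theta)\big]+O(n^{-1-\mu}).
\end{equation}
Together with \eqref{G}, this yields
\[
c\,e^{2c_1B\Omega_n}\le G_n^2\le Ce^{2(2A+B)\Omega_n}.
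\]
The series in \eqref{crit} therefore converges for small $A,B$, and for all $A,B$ if $\Omega_n=o(\log n)$. If $\limsup\Omega_n/\log n>0$, its terms are unbounded for large $B$. This proves $(a)$.

\step{2}{Equidistributed phases}

The bracket in \eqref{mod} is at most $B|\sin\chi_n|+2A|\sin(\chi_n+\theta)|$. Equality is attained by choosing the signs of $a_n,b_n$ successively, since $\chi_n$ depends only on earlier values of the control. The function $|\sin|$ has mean $2/\pi$ and Fourier coefficients $O(k^{-2})$. Hence $G_n^2\asymp e^{\kappa\Omega_n}$ with $\kappa=\frac4\pi(2A+B)$, provided that
\begin{equation}\label{fourier}
\Big|\sum_{n_0\le j<n}\omega_je^{ik\chi_j}\Big|\le C\log(k+1)
\end{equation}
uniformly in $n$, in $k\ge1$, in the control and in the solution.

Put $n_1=\lceil(Ck)^L\rceil$ with large constants $C,L$. The terms with $j<n_1$ contribute at most $\Omega_{n_1}=O(\log(k+1))$. For $n_1\le j\le n$ we apply the Kusmin--Landau inequality.

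\paragraph{Case 1: {\rm(C)} holds or $0<\delta<1$.}
Here $\theta\in\{0,\frac\pi2,\pi\}$. The difference $\theta_j-\theta$ has constant sign and modulus comparable to $j^{-d}$, where $d=\frac12$ or $d=\delta$ respectively. For $j\ge n_1$ we have $k|\theta_j-\theta|\le\pi/4$. So we may take $\Delta=cn^{-d}$.

\paragraph{Case 2: $\theta/\pi$ is irrational and not Liouville.}
Here $\theta_j=\theta+O(1/j)$ and $\operatorname{dist}(k\theta/\pi,\mathbb Z)\ge ck^{-d}$ for some $d$. For large $C,L$ we may take $\Delta=\frac c2k^{-d}\ge n^{-1/2}$.

\medskip
In both cases \eqref{abel} bounds the terms with $j\ge n_1$ by $C'kn_1^{-\mu/2}\le C'$. This proves \eqref{fourier}, and with it situation~1 of $(b)$.

For a Liouville number, the same argument bounds the sum in \eqref{fourier} for each fixed $k$. Approximating $|\sin|$ uniformly by trigonometric polynomials, we get $\log G_n^2=(\kappa+o(1))\Omega_n$. This proves $(c)$.

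\step{3}{Resonant phases}

In situations 2 and 3, $\theta/\pi$ is rational with denominator $d\ge2$, and
\[
\theta_n=\theta+\frac\gamma n+O(n^{-1-\mu}),\qquad\phi_n=n\theta+\gamma\log n+\phi_*+O(n^{-\mu}).
\]
In situation 2 we have $\gamma=0$. So $\gamma/n=\gamma\omega_n$ in both situations. Let $\mathcal L$ be the set of real-linear maps
\begin{equation}\label{poly}
Z\mapsto-\frac id\sum_{l=0}^{d-1}\big[(\gamma+b_l+2a_l\cos\theta)Z+(b_l+2a_le^{i\theta})e^{2il\theta}\bar Z\big],\qquad|a_l|\le A,\ |b_l|\le B .
\end{equation}
Let $U$ range over the solutions of $U'=L(t)U$, $U(0)=I$, with measurable $L(t)\in\mathcal L$. Define
\[
\kappa=\lim_{t\to\infty}\frac2t\log\sup_U\|U(t)\| .
\]

The set $\mathcal L$ is compact and convex. Taking $a_l=0$ and $b_l$ constant shows that it contains a nonzero multiple of $Z\mapsto iZ$, so it has no common invariant line. For such a set, Barabanov's theorem \cite{Ba,Wi} provides a norm with $\max_U\|U(t)Z\|_*=e^{\kappa t/2}\|Z\|_*$ for all $Z$ and $t\ge0$. By convexity, each $U(h)$ equals $I+hL+O(h^2)$ for some $L\in\mathcal L$, and every $L$ occurs. Thus
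\[
\max_{L\in\mathcal L}\|(I+hL)Z\|_*=e^{\kappa h/2+O(h^2)}\|Z\|_*\qquad(h\downarrow0).
\]

Put $Z_n=e^{-i(\gamma\log n+\phi_*)}Y_n$ and $h_j=\Omega_{(j+1)d}-\Omega_{jd}$. By \eqref{Tn},
\[
Z_{(j+1)d}=\big(I+h_jL_j+O(\omega_{jd}-\omega_{(j+1)d}+j^{-1-\mu})\big)Z_{jd},
\]
where the control selects $L_j\in\mathcal L$ freely. The errors and $h_j^2$ are summable. Estimating each period, and choosing $L_j$ optimally for the lower bound, we obtain $G_n^2\asymp e^{\kappa\Omega_n}$.

In situation 2 we have $\theta=\pi/2$. Every map in $\mathcal L$ then has the form $Z\mapsto-i(xZ+z\bar Z)$ with $x$ real and $|z|\le\sqrt{4A^2+B^2}$. Hence $\kappa\le2\sqrt{4A^2+B^2}$. The choice $(a_l,b_l)=(-1)^l(A,B)$ gives $x=0$ and the eigenvalue $\sqrt{4A^2+B^2}$, so equality holds.
\qed

\section{Proof of Theorem 3}

\step{1}{Compression of $J$}

Let $J\in\cJ(A,B,\omega)$ with $\omega_n\ge1/n$, and fix a frame $\xi$. Partition $[n_0,\infty)$ into consecutive intervals $I_l$, $l\ge0$, with $1\le\sum_{I_l}\omega_n\le2$ and $|I_l|\ge2$. The matrices $\Gamma_l=\sum_{I_l}\xi_n\xi_n^T$ are positive definite, and $d_l=\sqrt{\det\Gamma_l}$ does not depend on the frame. Using the frame \eqref{frame} based at $\min I_l$, we find
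\[
d_l\le C\sum_{I_l}\frac1{D_n}\le C\max_{I_l}\frac1{n^\alpha\omega_n}.
\]

Let $\zeta_{2l},\zeta_{2l+1}$ be the images under $\Gamma_l^{1/2}$ of an orthonormal basis, chosen so that $\zeta_{2l}$ is not parallel to $\zeta_{2l-1}$. Up to signs, $(\zeta_j)$ is a frame of a Jacobi matrix $K$. Since $\zeta_{2l}\zeta_{2l}^T+\zeta_{2l+1}\zeta_{2l+1}^T=\Gamma_l$, the matrix $K$ is in the lcc if and only if $J$ is.

Fix $l$, and apply one matrix from $SL_2(\R)$ to both frames so that $\Gamma_l$ becomes $d_l$ times the identity. This does not affect inequalities between the maps $F$ and $\hat F$. In the new frames, the solution of \eqref{ode} moves by at most $2|r|d_l$ over $I_l$, and likewise over $\{2l,2l+1\}$. Hence $F^r_{I_l}(\varphi)$ and $\hat F^r_{\{2l,2l+1\}}(\varphi)$ both equal $\varphi+rd_l+O(r^2d_l^2)$, with an absolute constant. If $0<\varepsilon<1$ and $|r|d_l\le c\varepsilon$, then $F^r_{I_l}$ therefore lies between $\hat F^{(1-\varepsilon)r}_{\{2l,2l+1\}}$ and $\hat F^{(1+\varepsilon)r}_{\{2l,2l+1\}}$.

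Now suppose that $r>0$ and $N\ge n_0$ satisfy, with a large constant $C_1$,
\begin{equation}\label{cond}
n^\alpha\omega_n\ge C_1r/\varepsilon\qquad\text{for all }n\ge N .
\end{equation}
Let $N_1=\min I_l$ be the first left endpoint with $N_1\ge N$. The quantities $l$, $\Omega_{N_1}$, $\log N_1$ and $rN_1^{1-\alpha}$ are all $O(\Omega_N)$. Use Lemma~\ref{Lsec} on $[0,N_1)$ and compose the above inequalities from $l$ onwards. By Lemma~\ref{Lrot},
\begin{equation}\label{split}
n_K^\pm((1-\varepsilon)r)-C\Omega_N\le n_J^\pm(r)-W^\pm(r)\le n_K^\pm((1+\varepsilon)r)+C\Omega_N ,
\end{equation}
where $K$ and $C$ are independent of $r$, $\varepsilon$ and $N$.

\step{2}{Conclusion}

For $(a)$, replace $\omega_n$ by $\omega_n+1/n$. Then \eqref{cond} holds for large $r$ with $\varepsilon=1/r$ and $N=\lceil r^{3/(\alpha-1)}\rceil$, and \eqref{split} becomes \eqref{univ}.

For $(b)$, we have $J\in\cJ(1,1,\omega)$ with $\omega_n=n^{-s}h_n$, where $h_1\ge1$ and $h_n$ is nonincreasing with limit $0$. Replacing $h_n$ by $\max_{k\le n}(k/n)^{1/4}h_k$ keeps these properties and makes $n^{1/4}h_n$ nondecreasing. Then $\omega_n\ge1/n$ and $\Omega_n\le4n\omega_n$, and $n^\alpha\omega_n=n^{\beta-2s}h_n$ increases to infinity.

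Fix $\varepsilon$, and let $N$ be minimal with \eqref{cond}. Then $N^{\beta-2s}h_N\asymp r$, so
\[
\Omega_N\le4N^{1-s}h_N\asymp r^\tau h_N^{1-\tau}=o(r^\tau).
\]
The assertion follows from \eqref{split} and \eqref{Wlow}.
\qed

\end{document}
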